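\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Bb}{\overline{B}}

\title{Affine Minimal Hypersurfaces with Indefinite Metric:\\ Maximality and the Plateau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an affine minimal hypersurface with indefinite metric, of any dimension and signature, is locally the unique maximizer of the affine area among all non-degenerate hypersurfaces with the same boundary and boundary tangent planes. The competitors need not be close to it. We then solve the affine Plateau problem for all boundary data near those of an ellipsoidal piece of an indefinite paraboloid: although the equation is hyperbolic or ultrahyperbolic, there is a unique maximizer, and it is a classical solution up to the boundary. Examples show that restrictions on both the data and the domain are needed. We also prove that discrete affine minimal surfaces, interpolated bilinearly, are locally exact solutions of the continuous Plateau problem.
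\end{abstract}

\section{Introduction}

The critical points of the affine area are traditionally called affine minimal hypersurfaces. Calabi \cite{Calabi} discovered that convex affine minimal surfaces have negative second variation, and since then they have been called maximal. Verstraelen and Vrancken \cite{VV} found that this can fail when the Berwald--Blaschke metric is indefinite.

The variational theory has developed mostly on the convex side. The affine Plateau problem, raised by Chern \cite{Chern}, asks for a hypersurface of largest affine area with prescribed boundary and boundary tangent planes. Trudinger and Wang \cite{TW} obtained existence and interior regularity for a relaxed form of it for convex surfaces, and generalized solutions in higher dimensions. Their work rests on the concavity of the functional and the ellipticity of its equation, and both are lost in the indefinite case. There the main tools have been the Weierstrass representation and the Cauchy problem \cite{Milan}. Craizer, Anciaux and Lewiner \cite{CAL} discretized that representation and showed that the resulting nets are critical for a discrete affine area. K\"aferb\"ock and Pottmann \cite{KP} studied the same nets as surfaces made of smoothly joined bilinear patches.

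In this paper we show that, in the small, maximality and the Plateau problem do not require convexity. Every point of an affine minimal hypersurface with indefinite metric has a neighborhood whose affine area is strictly larger than that of any other non-degenerate hypersurface with the same boundary and boundary tangent planes (Theorem \ref{maximal} and Corollary \ref{local}). This holds in every dimension and signature, with no condition on the topology, position or curvature bounds of the competitor.

We then solve the Plateau problem for an open set of boundary data, again in every dimension and signature (Theorem \ref{plateau}). The set contains the boundaries of small round pieces of every smooth hypersurface with indefinite metric. Analytically, this is a boundary value problem for a fully nonlinear equation of order four with real double characteristics, with data on the whole boundary.

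The method also applies to the nets of \cite{CAL}. Under a bound on the total turning of their co-normal polygons, independent of the mesh, their discrete affine area is exactly the maximum of the continuous affine area for their boundary data (Theorem \ref{discrete}).

The proofs of maximality use calibrations, in the spirit of \cite{HL}. Bounding the affine area by a weighted volume of the domain and a weighted volume of the Gauss image is a familiar device in the convex case (\cite{Lutwak}, \cite[Lemma 2.2]{TW}; see also \cite{Warren}). The new ingredient is that both weights can be deformed by an arbitrary divergence-free vector field, and that in the indefinite case this freedom produces concavity. The existence proof combines orthogonal polynomials on the ball \cite{DX} with a weighted form of an inequality of H\"ormander \cite{Hormander}. Maximum properties are also the subject of \cite{Krauter}, which we were unable to consult, and we claim no novelty for the mere sign of the second variation on small domains.

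Our existence theorem is perturbative. Some restriction is necessary, since smooth data on a round disc may have no $C^2$ maximizer (Example \ref{singular}), and arbitrarily small data on a smooth convex domain may have no maximizer (Example \ref{flat}). We leave open whether all uniformly convex domains can be allowed, and whether large data have generalized maximizers. Our solutions are of class $C^k$ for any prescribed $k$, but the smallness required depends on $k$, so we do not prove that they are $C^\infty$.

Section 2 fixes the notation and the class of competitors. Section 3 introduces the calibrations and gives examples. Section 4 proves maximality, first for smooth hypersurfaces and then for discrete surfaces. Section 5 contains the linear estimates and the existence and uniqueness theorem.

\section{Preliminaries}

\noindent{\bf Notation.} Throughout, $n\ge2$, $\theta=1/(n+2)$, and $B$ is the open unit ball of $\R^n$. The domain $\Omega$ is the image of $B$ under a bi-Lipschitz embedding of $\Bb$ in $\R^n$. Subscripts $i,j,u,v$ on functions denote partial derivatives, and repeated indices are summed.

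\medskip

A $C^2$ hypersurface of $\R^{n+1}$ is {\it non-degenerate} if its Gauss--Kronecker curvature $K$ never vanishes. Its {\it affine area} is $\int|K|^\theta$. An affine map of $\R^{n+1}$ multiplies all affine areas by the same constant. For the graph of $f:\Omega\to\R$ we write
$$
J=J_f=|\det D^2f|,\qquad \A(f)=\int_\Omega J^\theta\,dx,\qquad w=J^{\theta-1},\qquad U=J\,(D^2f)^{-1}.
$$
The metric is indefinite when $D^2f$ is. The rows of $U$ are divergence-free, and the graph is {\it affine minimal} if
\begin{equation}\label{EL}
\operatorname{div}(U\nabla w)=U^{ij}w_{ij}=0 .
\end{equation}

We call $f\in C^1(\Ob)$ {\it regular} if $\nabla f$ is injective on $\Ob$ and locally bi-Lipschitz in $\Omega$. Then $\Omega^*=\nabla f(\Omega)$ is the region enclosed by the topological sphere $\nabla f(\partial\Omega)$. The Legendre transform $f^*(\nabla f(x))=x\cdot\nabla f(x)-f(x)$ is continuous on the closure of $\Omega^*$, and $\nabla f^*=(\nabla f)^{-1}$ in $\Omega^*$.

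A function $f\in C^1(\Ob)\cap C^2(\Omega)$ with $\det D^2f\ne0$ is regular as soon as $\nabla f$ is injective on $\partial\Omega$. Indeed, by degree theory, a point inside $\nabla f(\partial\Omega)$ has one preimage and a point outside has none. Since $\nabla f$ is open on $\Omega$, no interior point is sent to $\nabla f(\partial\Omega)$.

For regular $f$ let
$$
\Cl(f)=\{h\text{ regular}:\ h=f\text{ and }\nabla h=\nabla f\text{ on }\partial\Omega\}.
$$
Every $h\in\Cl(f)$ satisfies $\nabla h(\Omega)=\Omega^*$ and $h^*=f^*$ on $\partial\Omega^*$.

A {\it competitor} of a hypersurface with boundary is a compact connected immersed $C^2$ hypersurface, non-degenerate up to its boundary, which has the same boundary, covered once, and the same tangent hyperplanes along it. The next lemma reduces competitors to graphs.

\begin{lemma}\label{graph}
Let $\Ob$ be $C^2$-diffeomorphic to $\Bb$, and let $f\in C^2(\Ob)$ be regular, with $D^2f$ invertible and indefinite. Then every competitor $\Sigma$ of the graph of $f$ is the graph of a function in $\Cl(f)$.
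\end{lemma}

\begin{proof}
Near its boundary, $\Sigma$ is the graph of a function $h$ over a one-sided neighborhood of $\partial\Omega$. On $\partial\Omega$ we have $D^2h=D^2f+c\,N\otimes N$, where $N$ is the unit normal and $c$ is a function.

Since $\Ob$ is contractible, it carries continuous vector fields $\tau_\pm$ with $\pm\tau_\pm\cdot(D^2f)^{-1}\tau_\pm>0$. Each is parallel to $N$ somewhere on $\partial\Omega$, because it has degree zero there and $N$ has degree one. Hence $N\cdot(D^2f)^{-1}N$ vanishes at some boundary point. At that point $\det(D^2f+tN\otimes N)$ is independent of $t$, so $D^2h$ and $D^2f$ have the same signature. By connectedness this holds on all of $\partial\Omega$, and $\Sigma$ is everywhere indefinite.

Thus no nonzero linear function has an interior local maximum on $\Sigma$, and $\Sigma$ lies in the convex hull of its boundary. Looking at a point where $\Omega$ has a supporting hyperplane, we see that the one-sided neighborhood is the inner one.

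The Gauss map $\Sigma\to\R P^n$ is a local diffeomorphism, given near the boundary by $\nabla h$ in an affine chart. The Jacobians of $\nabla h$ and $\nabla f$ have the same sign, so it sends a collar of $\partial\Sigma$ to the inner side of $\partial\Omega^*$. Glue $\R P^n\setminus\Omega^*$ to $\Sigma$ along the boundary. We obtain a closed connected manifold with a local homeomorphism onto $\R P^n$, hence a covering. A projective line at infinity lifts to a closed loop, so this covering has one sheet. Therefore the Gauss map is a homeomorphism of $\Sigma$ onto the closure of $\Omega^*$.

In particular $\Sigma$ has no vertical tangent hyperplane. Gluing $\R^n\setminus\Omega$ to $\Sigma$, we extend the vertical projection to a proper local homeomorphism onto $\R^n$, which is a homeomorphism. So $\Sigma$ is a graph over $\Ob$ with injective gradient.
\end{proof}

For $n=2$ we shall use the Weierstrass representation (see \cite{CAL}). A co-normal field $\nu=\nu^1(u)+\nu^2(v)$ determines an affine minimal surface $q$ through Lelieuvre's equations
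\begin{equation}\label{lelieuvre}
q_u=\nu\times\nu_u,\qquad q_v=-\nu\times\nu_v .
\end{equation}
Write $\nu=\lambda(-p,1)$ with $\lambda>0$ and $q=(x,z)$, where $p,x\in\R^2$. With $(a,b)^\perp=(b,-a)$, these equations become $x_u=\lambda^2p_u^\perp$, $x_v=-\lambda^2p_v^\perp$ and $dz=p\cdot dx$. Setting $d=\det(p_v,p_u)$, we get
\begin{equation}\label{frame}
p_u\cdot x_u=p_v\cdot x_v=0,\qquad p_u\cdot x_v=p_v\cdot x_u=\lambda^2d,\qquad \det(x_u,x_v)=\lambda^4d .
\end{equation}
Where $d>0$, the surface is locally the graph of a function $f$ with
$$
\nabla f=p,\qquad \det D^2f=-\lambda^{-4},\qquad J^\theta=\lambda^{-1},\qquad w=\lambda^3 .
$$
Its affine area element is $F\,du\,dv$, where $F=\lambda^3d=\nu\cdot(\nu_v\times\nu_u)$.

\section{Calibrations, properties and examples}

In this section we give a pointwise criterion for $f$ to maximize $\A$ on $\Cl(f)$.

\subsection{Starting with two vector fields}

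Let $f$ be regular, and assume that $J_f$ agrees almost everywhere with a positive continuous function on $\Ob$. Given vector fields $X$ on $\Omega$ and $Y$ on $\Omega^*$, define on $\Omega\times\Omega^*$
\begin{align*}
\ell(x,p)&=J(x)^\theta+X(x)\cdot\big(p-\nabla f(x)\big),\\
G(x,p)&=w(\nabla f^*(p))+Y(p)\cdot\big(x-\nabla f^*(p)\big).
\end{align*}
When $p=\nabla f(x)$ we have $\ell=G^{-1/(n+1)}$.

\begin{definition}
The pair $(X,Y)$ is a {\it calibration} of $f$ if both fields are bounded, measurable and divergence-free in the sense of distributions, and
$$
G(x,p)>0,\qquad \ell(x,p)\ge G(x,p)^{-1/(n+1)}
$$
for all $x$ outside a null subset of $\Omega$ and all $p$ outside a null subset of $\Omega^*$. It is {\it strict} if equality occurs there only for $p=\nabla f(x)$.
\end{definition}

\begin{theorem}\label{calibration}
If $(X,Y)$ is a calibration of $f$, then every $h\in\Cl(f)$ satisfies
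\begin{equation}\label{deficit}
\A(f)-\A(h)\ \ge\ (1-\theta)\int_\Omega\big(\ell-G^{-1/(n+1)}\big)(x,\nabla h(x))\,dx\ \ge\ 0 .
\end{equation}
If the calibration is strict, $f$ is the only maximizer in $\Cl(f)$.
\end{theorem}

\begin{proof}
The functions $h-f$ and $h^*-f^*$ have bounded gradients and vanish on the boundaries of their domains. By truncation, their gradients are $L^1$ limits of gradients of compactly supported Lipschitz functions. They are therefore orthogonal to $X$ and $Y$ respectively. This gives
$$
\int_\Omega\ell(x,\nabla h)\,dx=\A(f)
$$
and, after the change of variables $p=\nabla h(x)$,
$$
\int_\Omega G(x,\nabla h)J_h\,dx=\int_{\Omega^*}G(\nabla h^*,p)\,dp=\int_{\Omega^*}w(\nabla f^*)\,dp=\int_\Omega wJ\,dx=\A(f).
$$
Since $(1-\theta)/(n+1)=\theta$, Young's inequality yields
$$
J_h^\theta=\big(G^{-1/(n+1)}\big)^{1-\theta}(GJ_h)^\theta\le(1-\theta)\,G^{-1/(n+1)}+\theta\,GJ_h ,
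$$
where $G$ is evaluated at $(x,\nabla h(x))$. The exceptional null sets play no role, because $\nabla h$ is locally bi-Lipschitz. Integrating, we obtain \eqref{deficit}. In the strict case, $\A(h)=\A(f)$ forces $\nabla h=\nabla f$, and so $h=f$.
\end{proof}

\subsection{The choice of $X$}

For an affine minimal graph, every divergence-free $Y$ comes with a matching $X$.

\begin{proposition}\label{match}
Let $f\in C^4(\Ob)$ be regular, non-degenerate and affine minimal. Let $Y$ be divergence-free and $C^1$ up to $\partial\Omega^*$, and assume $G>0$. Suppose that, for each $x$, the function $p\mapsto G(x,p)^{-1/(n+1)}$ lies below its first order Taylor polynomial at $p=\nabla f(x)$. Then this polynomial is the function $\ell(x,\cdot)$ of a calibration $(X,Y)$.
\end{proposition}

\begin{proof}
At $p=\nabla f(x)$ we have $G=w$ and $\nabla_pG=(D^2f)^{-1}(\nabla w-Y)$. Since $w^{-(n+2)/(n+1)}=J$, the Taylor polynomial is $\ell(x,\cdot)$ with
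$$
X=-\frac1{n+1}\,U\big(\nabla w-Y\circ\nabla f\big).
$$
The field $U\nabla w$ is divergence-free by \eqref{EL}. Moreover
$$
\partial_i\big(U^{ij}\,Y^j\circ\nabla f\big)=U^{ij}f_{ik}\,(\partial_kY^j)\circ\nabla f=J\,(\operatorname{div}Y)\circ\nabla f=0 .
$$
Hence $\operatorname{div}X=0$.
\end{proof}

The choice $Y=0$ already gives a criterion with no restriction on size.

\begin{corollary}\label{global}
Let $f$ be as in Proposition \ref{match}. If $\Omega^*$ is convex and $J^\theta\circ\nabla f^*$ is concave, then $f$ maximizes $\A$ on $\Cl(f)$. If the concavity is strict, $f$ is the only maximizer.
\end{corollary}

\subsection{Examples}

Here $n=2$. The first example illustrates Corollary \ref{global}, and the other two show the limits of the Plateau problem.

\begin{example}
The co-normal field $\nu=(-v,-u,1+u^2+v^2)$ gives $F=1-u^2-v^2$ and the surface of Enneper type
$$
q=\Big(u-\frac{u^3}3+uv^2,\ v-\frac{v^3}3+u^2v,\ uv\Big).
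$$
With $\zeta=u+iv$ we have $x=\zeta-\bar\zeta^3/3$ and $p=(v,u)/(1+|\zeta|^2)$. Both maps are embeddings of each disc $|\zeta|\le r<1$. The function $J^\theta=\frac12\big(1+\sqrt{1-4|p|^2}\big)$ is strictly concave in $p$. So all these discs, up to the singular circle $|\zeta|=1$, are unique maximizers.
\end{example}

In the next two examples we use H\"older's inequality
\begin{equation}\label{holder}
\A(h)\le|\Omega|^{3/4}|\Omega^*|^{1/4},
\end{equation}
in which equality holds only if $J_h$ is constant.

\begin{example}\label{singular}
{\it There are smooth data on the round disc with no $C^2$ maximizer.} For $\delta\ge0$ let $a(u)=(u,-u^3/3-\delta u)$ and $b(v)=(v,v^3/3)$, and put
$$
\lambda=1,\qquad x=a(u)+b(v),\qquad p^\perp=a(u)-b(v).
$$
Both $x$ and $p$ are homeomorphisms of $\R^2$, and $d=u^2+v^2+\delta$. They define a $C^1$ function $f_\delta$ with $f_\delta(0)=0$. For $\delta>0$ it is smooth and $\det D^2f_\delta=-1$. The function $f_0$ has these properties away from the origin. It is not $C^2$ at the origin, since $|x|=\frac23|u|^3$ and $|p|=2|u|$ on the line $v=-u$.

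As $\delta\to0$, $f_\delta\to f_0$ locally smoothly away from the origin. Let $h_\delta=f_0+\chi(f_\delta-f_0)$, where $\chi\in C_c^\infty(B)$ equals $1$ near the origin. For small $\delta>0$ these functions are smooth and regular on $\Bb$, they all have the same boundary data, and $\det D^2h_\delta\to-1$ uniformly. Since $|\Omega^*|=\pi$, the supremum of $\A$ for these data is $\pi$, by \eqref{holder}.

A maximizer $h\in C^2(\Bb)$ would satisfy $\det D^2h=-1$. The differentials of the maps $m_\pm=\frac12(x\pm\nabla h^\perp)$ would then have determinant $0$ and trace $1$. So the level curves of each map would foliate $B$, and by the Poincar\'e--Bendixson theorem each leaf would approach $\partial B$. Hence $m_+$ and $m_-$ would take all their values on the curves $a$ and $b$ with $\delta=0$. From $x=m_++m_-$ and $\nabla h^\perp=m_+-m_-$ we would get $\nabla h=\nabla f_0$, a contradiction.
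\end{example}

\begin{example}\label{flat}
{\it Small data on a smooth convex domain may have no maximizer.} Let $\Omega\subset\{x_2>0\}$ be smooth and convex, with $[0,1]\times\{0\}\subset\partial\Omega$. Take $0\ne b\in C_c^\infty(0,1)$ and a smooth function $c$ with $c(0)=0$, $c'(0)=1$ and $c=0$ on $[1,\infty)$. For fixed small $\eps>0$ and all small $\delta>0$, the functions
$$
h_\delta=x_1x_2+\eps\delta\,b(x_1)\,c(x_2/\delta)
$$
have the same boundary data. Also $\det D^2h_\delta=-1+O(\eps)$, with equality to $-1$ for $x_2\ge\delta$. The map $\nabla h_\delta$ sends $\partial\Omega$ homeomorphically onto its mirror image in the diagonal. So $h_\delta$ is regular, $\Omega^*$ is the mirror image of $\Omega$, and the supremum of $\A$ is $|\Omega|$.

A maximizer $h$ would have $J_h=1$, whence $\int_\Omega|\nabla h|^2=\int_{\Omega^*}|p|^2=\int_\Omega|\nabla(x_1x_2)|^2$. Dirichlet's principle would give $h=x_1x_2$, which has the wrong tangent planes.
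\end{example}

\section{Maximality}

In this section we construct strict calibrations for smooth and for discrete affine minimal surfaces.

\subsection{Smooth hypersurfaces}

From now on $E$ is an invertible indefinite symmetric matrix and $Q(x)=\frac12\,x\cdot Ex$.

\begin{theorem}\label{maximal}
There are $\eps,c>0$, depending only on $E$, with the following property. Let $\Omega\subset2B$, and let $f\in C^4(\Ob)$ be regular and affine minimal, with $\|f-Q\|_{C^4(\Ob)}\le\eps$ and $\Omega^*$ convex. Then
$$
\A(h)\le\A(f)-c\int_\Omega|\nabla h-\nabla f|^2\,dx\qquad\text{for every }h\in\Cl(f).
$$
\end{theorem}

\begin{proof}
Because $E$ is indefinite, there is a positive definite symmetric matrix $S$ with $\operatorname{tr}(ES)=0$. For $t>0$ the field $Y(p)=-tESp$ is divergence-free.

If $f=Q$, then $w$ is a constant $w_0$ and
$$
G(x,p)=w_0+t\,Sp\cdot(p-Ex).
$$
Hence, uniformly for $(x,p)$ in a bounded set,
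$$
D_p^2\big(G^{-1/(n+1)}\big)=-\frac{2t}{n+1}\,|\det E|\,S+O(t^2).
$$
Fix $t$ so small that $G>0$ and this matrix is negative definite for $|x|\le2$, $|p|\le2\|E\|+1$.

For general $f$, the function $G$ and its first two derivatives in $p$ change by $O(\eps)$, since they involve at most four derivatives of $f$. So for small $\eps$ we still have $G>0$, and $G(x,\cdot)^{-1/(n+1)}$ is uniformly concave on the convex set $\Omega^*$. Proposition \ref{match} gives a calibration with $\ell-G^{-1/(n+1)}\ge c'|p-\nabla f(x)|^2$, and \eqref{deficit} finishes the proof.
\end{proof}

\begin{corollary}\label{local}
Every interior point of a $C^4$ affine minimal hypersurface with indefinite metric has a compact neighborhood whose affine area is strictly larger than that of any other competitor.
\end{corollary}

\begin{proof}
Write the hypersurface as the graph of $f$ over its tangent hyperplane, and let $E=D^2f(0)$. The graph of $f_r(x)=r^{-2}f(rx)$ over $\Bb$ is an affine image of a neighborhood of the point. As $r\to0$, $f_r\to Q$ in $C^4(\Bb)$. For small $r$, the map $\nabla f_r$ is an embedding whose image is $C^2$-close to an ellipsoid, hence convex. Apply Lemma \ref{graph} and Theorem \ref{maximal}.
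\end{proof}

\subsection{Discrete surfaces}

Let $\nu^1$ and $\nu^2$ be continuous and piecewise linear, and define $q$ by \eqref{lelieuvre}. Their break points cut the parameter domain into rectangles, on each of which $q_{uu}=q_{vv}=0$ and $F$ is constant. Along an edge from $P$ to $\tilde P$, the increment of $q$ is $\pm\nu(P)\times\nu(\tilde P)$, with the plus sign for $u$-edges. Thus the vertices form a discrete affine minimal surface in the sense of \cite{CAL}, and $q$ is its bilinear interpolation. The integral of $F$ is the discrete affine area of \cite{CAL}.

This surface is in general only $C^{1,1}$, so Theorem \ref{maximal} does not apply. We shall let $Y$ jump across the edges.

\begin{theorem}\label{discrete}
There is an absolute constant $\eps>0$ with the following property. Let
$$
\nu(u,v)=(-v,-u,1)+\alpha(u)+\beta(v),\qquad (u,v)\in[-1,1]^2,
$$
where $\alpha$ and $\beta$ are continuous and piecewise linear. Assume that $|\alpha|$, $|\beta|$, $|\alpha'|$, $|\beta'|$ and the total variations of $\alpha'$ and $\beta'$ are at most $\eps$. Then $q$ is the graph of a regular function $f$, and $\A(h)<\A(f)$ for every other $h\in\Cl(f)$.
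\end{theorem}

\begin{proof}
Let $K\ge1$ be a constant to be chosen, and assume that $\eps$ is small and $K^2\eps\le1$. All implied constants below are absolute.

The derivatives of $x$ and $p$ differ by $O(\eps)$ from those of $(u,v)$ and $(v,u)$. So both maps are bi-Lipschitz, and $q$ is the graph of a regular function $f$. Define the increasing functions
$$
\mu_1(u)=\eps(u+1)+\operatorname{Var}_{[-1,u]}\alpha',\qquad \mu_2(v)=\eps(v+1)+\operatorname{Var}_{[-1,v]}\beta',
$$
with values in $[0,3\eps]$, and the vector fields
$$
Y=-K\,\frac{\mu_2\,p_u+\mu_1\,p_v}{d},\qquad
X=-\frac{(\lambda_v+\frac K3\mu_2)\,x_u+(\lambda_u+\frac K3\mu_1)\,x_v}{\lambda^4d}.
$$
Both are $O(K\eps)$. For a test function $\phi$ on $\Omega^*$,
$$
\int Y\cdot\nabla\phi\,dp=-K\iint\big(\mu_2(v)\,\phi_u+\mu_1(u)\,\phi_v\big)\,du\,dv=0 .
$$
The same computation applies to $X$, because $dx=\lambda^4d\,du\,dv$, $\lambda_u$ depends only on $u$, and $\lambda_v$ only on $v$. So $X$ and $Y$ are divergence-free.

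Take distinct parameter points $P$ and $\tilde P$ off the grid lines. A tilde denotes the value at $\tilde P$, and $\Delta$ denotes the value at $\tilde P$ minus the value at $P$. Put
$$
\xi=\mu_1\Delta u+\mu_2\Delta v,\qquad \tilde\xi=\tilde\mu_1\Delta u+\tilde\mu_2\Delta v,\qquad \omega=\tilde\xi-\xi .
$$
Then $\omega=|\Delta\mu_1||\Delta u|+|\Delta\mu_2||\Delta v|\ge\eps|\Delta P|^2$. We claim that, for $Z=x$, $p$ or $\lambda$,
\begin{equation}\label{taylor}
\Delta Z=Z_u\Delta u+Z_v\Delta v+O(\omega),
\end{equation}
with the derivatives taken at either of the two points. Indeed, $Z_u$ is a smooth function of $(u,v,\alpha+\beta,\alpha')$ which is constant when the last two arguments vanish. Its oscillation on the rectangle with opposite corners $P,\tilde P$ is therefore $O(|\Delta\mu_1|+\eps|\Delta v|)$. Likewise that of $Z_v$ is $O(|\Delta\mu_2|+\eps|\Delta u|)$. Integration along two sides of the rectangle gives \eqref{taylor}.

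Now evaluate $G$ and $\ell$ at $(x(P),p(\tilde P))$. By \eqref{frame} and \eqref{taylor},
\begin{align*}
G&=\tilde\lambda^3-\tilde Y\cdot\Delta x=\tilde\lambda^3+K\tilde\lambda^2\tilde\xi+O(\omega),\\
\ell&=\lambda^{-1}+X\cdot\Delta p=\lambda^{-1}-\lambda^{-2}\big(\Delta\lambda+\tfrac K3\xi\big)+O(\omega).
\end{align*}
The quantities $K\xi$, $K\tilde\xi$ and $\Delta\lambda$ are $O(K\eps|\Delta P|)$. They are therefore small, and their squares are $O(\omega)$. Since also $\omega=O(\eps)$, both $G$ and $\ell$ are positive, and
$$
G^{1/3}=\tilde\lambda+\tfrac K3\tilde\xi+O(\omega),\qquad \ell^{-1}=\tilde\lambda+\tfrac K3\xi+O(\omega).
$$
Hence $G^{1/3}-\ell^{-1}\ge(K/3-C)\,\omega$ with an absolute constant $C$. Choose first $K>3C$ and then $\eps$. The pair $(X,Y)$ is a strict calibration, and Theorem \ref{calibration} applies.
\end{proof}

Near any point of a smooth indefinite affine minimal surface, a linear transformation of $\nu$ and a rescaling of $(u,v)$ bring the co-normal to the above form, with $\alpha$ and $\beta$ small in $C^2$. Polygonal interpolation increases none of the quantities bounded in the theorem. So there is one neighborhood of the point in which the theorem applies to every sampling of the co-normal, however coarse or fine.

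\section{The Plateau problem}

We shall solve \eqref{EL} by a Galerkin scheme with polynomials. The equation gives no elliptic gain of derivatives, so the norms must commute exactly with differentiation and respect the boundary conditions. Throughout this section $\rho=1-|x|^2$, integrals are over $B$, and $\|\cdot\|$ is the norm of $L^2(B)$. For $\psi\in\rho^2C^\infty(\Bb)$ we write
$$
[\psi]=\|\rho^{-1/2}\nabla\psi\| .
$$
We shall use Hardy's inequalities
\begin{equation}\label{hardy}
\|\rho^{-1}\psi\|\le C\|\nabla\psi\|,\qquad \|\rho^{-3/2}\psi\|\le C[\psi].
\end{equation}
They follow by integrating $\psi^2$ against $\operatorname{div}(x\rho^{-m})\ge2\rho^{-m-1}$, for $m=1,2$.

\subsection{Sobolev norms on the ball}

For an integer $m\ge0$ let $(g,h)_m=\int gh\,\rho^m$. With $R_{ij}=x_i\partial_j-x_j\partial_i$, consider the positive symmetric operator
\begin{equation}\label{Lambda}
\Lambda_m^2=\big(x\cdot\nabla+m+\tfrac n2\big)^2-\partial_i\partial_i
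=\big(m+\tfrac n2\big)^2-\rho^{-m}\partial_i\,\rho^{m+1}\partial_i-\sum_{i<j}R_{ij}^2 .
\end{equation}
Its square root $\Lambda_m$ acts as $N+m+n/2$ on the orthogonal polynomials of degree $N$ for $(\cdot,\cdot)_m$; see \cite{DX}. Define $\|g\|_{s,m}^2=(\Lambda_m^sg,\Lambda_m^sg)_m$.

A function of $x$ can be regarded as a function on the unit sphere $S^{n+2m+1}\subset\R^n\times\R^{2m+2}$. The spherical measure projects to a multiple of $\rho^m dx$, and $\Lambda_m^2$ becomes $(m+n/2)^2$ minus the spherical Laplacian. So $\|\cdot\|_{s,m}$ is an ordinary $H^s$ norm on this sphere.

The first expression in \eqref{Lambda} shows that $\partial_i\Lambda_m^2=\Lambda_{m+1}^2\partial_i$. The adjoint of $\partial_i$, from weight $m+1$ to weight $m$, is $\partial_i^*g=-\rho^{-m}\partial_i(\rho^{m+1}g)$. Considering each eigenspace, we obtain
\begin{equation}\label{intertwine}
\partial_i\Lambda_m=\Lambda_{m+1}\partial_i,\qquad \partial_i^*\Lambda_{m+1}=\Lambda_m\partial_i^* .
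\end{equation}
The rotations $R_{ij}$ commute with $\Lambda_m$, so the second expression in \eqref{Lambda} gives
\begin{equation}\label{recursion}
\|g\|_{s+1,m}^2=\big(m+\tfrac n2\big)^2\|g\|_{s,m}^2+\sum_i\|\partial_ig\|_{s,m+1}^2+\sum_{i<j}\|R_{ij}g\|_{s,m}^2 .
\end{equation}

\begin{lemma}\label{norms}
Let $s,m\ge0$ be integers and $g,h\in C^\infty(\Bb)$.
\begin{enumerate}
\item $\|\partial_ig\|_{s,m+1}\le\|g\|_{s+1,m}$ and $\|\partial_i^*g\|_{s,m}\le\|g\|_{s+1,m+1}$.
\item $\|g\|_{s,m+1}\le C\|g\|_{s,m}$ and $\|g\|_{s+1,m}\le C(\|g\|_{0,m}+\|\nabla g\|_{s,m})$.
\item $\|g\|_{C^k(\Bb)}\le C\|g\|_{s,0}$ if $s>2k+(n+1)/2$.
\item If $s>n+5$ is even, then
$$
\|\Lambda_1^s(gh)-g\Lambda_1^sh-h\Lambda_1^sg\|_{0,1}\le C\|g\|_{s-1,1}\|h\|_{s-1,1}.
$$
\item Let $s>n+5$ be even, let $W$ be smooth near $0\in\R^l$ with $W(0)=0$, and let $g$ be $\R^l$-valued with $\|g\|_{s-1,0}$ small. Then
$$
\|W(g)\|_{s-1,0}\le C\|g\|_{s-1,0},\qquad \|\Lambda_0^sW(g)-DW(g)\Lambda_0^sg\|\le C\|g\|_{s-1,0}^2 .
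$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality of item 1 is contained in \eqref{recursion}. The second follows by taking adjoints on each eigenspace.

The first inequality of item 2 is clear for $s=0$. It follows for all $s$ from \eqref{recursion}, by induction on $s$ for all $m$ at once. Inserting it in \eqref{recursion} gives $\|g\|_{s+1,m}\le C(\|g\|_{s,m}+\|\nabla g\|_{s,m})$, and iteration gives the second inequality.

For item 3, we have $\|D^kg\|_{s-k,k}\le C\|g\|_{s,0}$ by item 1. Apply Sobolev's embedding on $S^{n+2k+1}$, and argue likewise for lower derivatives.

For items 4 and 5 we work on a sphere of dimension at most $n+3$. There $\Lambda_m^s$ is a differential operator of order $s$, and the $H^{s-1}$ norm bounds derivatives of order at most $s/2$ uniformly. By the Leibniz and chain rules, each of the two differences is a sum of products of at least two derivatives, with bounded coefficients. (In item 5, the term without derivatives is a multiple of $W(g)-DW(g)g=O(|g|^2)$.) Each factor has order at most $s-1$, and the total order is at most $s$. Estimate a factor of highest order in $L^2$ and the others in $L^\infty$. The bound for $\|W(g)\|_{s-1,0}$ is obtained in the same way.
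\end{proof}

\begin{lemma}\label{pairing}
Let $s\ge2$ be even, $m\in\{1,2\}$, $g,\zeta\in C^\infty(\Bb)$ and $\psi\in\rho^2C^\infty(\Bb)$. Then
$$
\Big|\int(\Lambda_m^sg)\,\zeta\psi\Big|\le C\|g\|_{s-1,0}\,\|\zeta\|_{C^1}\,[\psi].
$$
\end{lemma}

\begin{proof}
For $m=1$ the integral equals $(\Lambda_1^sg,\zeta\psi/\rho)_1$, which is at most $\|g\|_{s-1,1}\|\zeta\psi/\rho\|_{1,1}$ in absolute value. By \eqref{recursion}, \eqref{hardy} and $R_{ij}\rho=0$,
$$
\|\zeta\psi/\rho\|_{1,1}^2\le C\|\zeta\|_{C^1}^2\int\Big(\frac{\psi^2}{\rho^2}+\frac{|\nabla\psi|^2}{\rho}\Big)\le C\|\zeta\|_{C^1}^2[\psi]^2 .
$$
For $m=2$ write
$$
\Lambda_2^s-\Lambda_1^s=\sum_{l=0}^{s/2-1}\Lambda_2^{2l}\,(2x\cdot\nabla+n+3)\,\Lambda_1^{s-2-2l}.
$$
Items 1 and 2 of Lemma \ref{norms} give $\|\rho\,(\Lambda_2^s-\Lambda_1^s)g\|\le C\|g\|_{s-1,1}$. Pair this with $\zeta\psi/\rho$ and use \eqref{hardy}. In both cases we conclude with $\|g\|_{s-1,1}\le C\|g\|_{s-1,0}$.
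\end{proof}

\subsection{A weighted energy estimate}

The next inequality replaces ellipticity. The unweighted estimate, which is the first step of its proof, is classical \cite{Hormander}.

\begin{proposition}\label{energy}
Let $a_0$ be a constant invertible symmetric matrix. There are $\eps_0,C>0$ such that the following holds. If $a$ is a smooth symmetric matrix field with $\|a-a_0\|_{C^3(\Bb)}\le\eps_0$ and $L=\partial_i\,a^{ij}\partial_j$, then
$$
[\psi]\le C\|L\psi\|\qquad\text{for all }\psi\in\rho^2C^\infty(\Bb).
$$
\end{proposition}

\begin{proof}
For a function $\gamma$ let $V=a\nabla\gamma$ and $M\psi=V\cdot\nabla\psi+\frac12(L\gamma)\psi$. Integration by parts gives
$$
-\int L\psi\,M\psi=\int\Big(a^{ij}\,\partial_iV^k\,\psi_j\psi_k-\tfrac12V^k\,\partial_ka^{ij}\,\psi_i\psi_j-\tfrac14(L^2\gamma)\psi^2\Big).
$$
Therefore
\begin{equation}\label{multiplier}
-\int L\psi\,M\psi=\int\Big(D^2\gamma(a\nabla\psi,a\nabla\psi)-\tfrac14(L^2\gamma)\psi^2\Big)+O\Big(\eps_0\int|\nabla\gamma||\nabla\psi|^2\Big).
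\end{equation}
First take $\gamma=|x|^2/2$, for which $L^2\gamma=O(\eps_0)$. For small $\eps_0$, \eqref{multiplier} and \eqref{hardy} yield
\begin{equation}\label{basic}
\|\nabla\psi\|+\|\psi/\rho\|\le C\|L\psi\|.
\end{equation}

Next take $\gamma=-\log\rho$. Since $\psi=O(\rho^2)$ and $\nabla\psi=O(\rho)$, the boundary terms on the spheres $\rho=\mathrm{const}$ are $O(\rho)$, so \eqref{multiplier} remains valid. Put
$$
\sigma=\nabla\rho\cdot a\nabla\rho,\qquad \tau=|a\nabla\rho|^2,\qquad P=\frac{a\nabla\rho\cdot\nabla\psi}{\rho},\qquad Z=\frac{\sigma\psi}{\rho^2}.
$$
From $D^2\rho=-2I$ we get $a\nabla\rho\cdot\nabla\sigma=-4\tau+O(\eps_0)$, and then
$$
D^2\gamma=\frac{\nabla\rho\otimes\nabla\rho}{\rho^2}+\frac{2I}\rho,\qquad L\gamma=\frac\sigma{\rho^2}-\frac{L\rho}\rho,
$$
$$
L^2\gamma=\frac{6\sigma^2}{\rho^4}+\frac{16\tau}{\rho^3}+O\Big(\frac{|\sigma|+\eps_0+\rho}{\rho^3}\Big).
$$
By \eqref{hardy}, all error terms are bounded by a multiple of
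$$
\mathcal E=\eps_0[\psi]^2+\|Z\|\,\|\psi/\rho\|+\|\psi/\rho\|^2 .
$$
Thus \eqref{multiplier} becomes
$$
-\int L\psi\,M\psi=\int\Big(P^2+\frac{2|a\nabla\psi|^2}\rho-\frac32Z^2-\frac{4\tau\psi^2}{\rho^3}\Big)+O(\mathcal E).
$$
One more integration by parts shows that
$$
\int PZ=-\frac12\int\psi^2\operatorname{div}\big(\sigma\rho^{-3}a\nabla\rho\big)=\int\Big(\frac32Z^2+\frac{2\tau\psi^2}{\rho^3}\Big)+O(\mathcal E).
$$
Eliminating the term with $\tau$, we arrive at
$$
\int\Big((P-Z)^2+\frac12Z^2+\frac{2|a\nabla\psi|^2}\rho\Big)=-\int L\psi\,M\psi+O(\mathcal E).
$$
The left side controls $\|P\|^2+\|Z\|^2+[\psi]^2$. On the right, $M\psi=-P+\frac12Z+O(|\psi|/\rho)$. For small $\eps_0$, the Cauchy--Schwarz inequality and \eqref{basic} give the result.
\end{proof}

\subsection{Existence and uniqueness theorem}

We allow perturbations of both the domain and the boundary values. Since $E$ is arbitrary, a linear change of variables replaces $B$ by any ellipsoid.

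\begin{theorem}\label{plateau}
Let $k\ge4$, and let $s\ge2k+n$ be an even integer. There is $\eps=\eps(E,s)>0$ with the following property. Let $\Phi:\Bb\to\R^n$ be smooth, let $\Omega=\Phi(B)$, and let $f_0\in C^\infty(\Ob)$, with
$$
\|\Phi-\mathrm{id}\|_{C^{s+2}(\Bb)}+\|f_0\circ\Phi-Q\|_{C^{s+2}(\Bb)}\le\eps .
$$
Then there is an affine minimal $f\in C^k(\Ob)$, with $D^2f$ of the same signature as $E$, such that
$$
f=f_0,\qquad\nabla f=\nabla f_0\qquad\text{on }\partial\Omega .
$$
Its graph is the unique maximizer of the affine area among all competitors of the graph of $f_0$, and $f$ is the unique maximizer in $\Cl(f_0)$.
\end{theorem}

\begin{proof}
We shall choose $\delta>0$ small and take $\eps=\delta^2$. The constants $c,C>0$ depend only on $E$ and $s$.

\smallskip\noindent{\it Step 1: the equation on the ball.} We look for $f$ in the form $f\circ\Phi=g=f_0\circ\Phi+\phi$, where $\phi$ and $\nabla\phi$ vanish on $\partial B$. Define $\Gamma$ by $\Phi_{ij}=\Gamma_{ij}^l\Phi_l$, and let $v=\det D\Phi$. The pullback of $D^2f$ is the matrix $A$ with entries $g_{ij}-\Gamma_{ij}^lg_l$. Regarding $J$ and $w$ as functions on $B$, we set
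$$
J=v^{-2}|\det A|,\qquad w=J^{\theta-1},\qquad a=vJA^{-1},\qquad L=\partial_i\,a^{ij}\partial_j .
$$
The operator $L$ is $v$ times the pullback of $\operatorname{div}(U\nabla\,\cdot\,)$, so \eqref{EL} becomes $Lw=0$. Since $U$ is divergence-free, $L\Phi=0$ for every $\phi$. Equivalently,
\begin{equation}\label{b}
b^l:=\partial_ja^{lj}=-a^{ij}\Gamma_{ij}^l .
\end{equation}
Both $a$ and $w$ are smooth functions of $(A,v)$ near $(E,1)$. Let $a_0$ and $w_0$ be their values at that point, and write $\bar a=a-a_0$ and $\bar w=w-w_0$.

\smallskip\noindent{\it Step 2: the Galerkin spaces.} Let $V_N$ be the space of functions $\phi=\rho^2\chi$, where $\chi$ is a polynomial of degree at most $N$. The map $\phi\mapsto\phi^{(t)}=\rho^2\Lambda_2^t\chi$ is an automorphism of $V_N$. We have $\phi_i/\rho=-\partial_i^*\chi$ and $\phi_{ij}=-\partial_j^*(\phi_i/\rho)$, with the appropriate weights. So \eqref{intertwine} gives
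\begin{equation}\label{commute}
\nabla\phi^{(t)}=\rho\,\Lambda_1^t(\nabla\phi/\rho),\qquad D^2\phi^{(t)}=\Lambda_0^tD^2\phi .
\end{equation}
Give $V_N$ the Euclidean norm $[\phi^{(s)}]=\|\nabla\phi/\rho\|_{s,1}$.

Let $\phi\in V_N$, put $\psi=\phi^{(s)}$, and assume $[\psi]\le\delta$. Items 1 and 2 of Lemma \ref{norms} give
\begin{equation}\label{apriori}
\|D^2\phi\|_{s-1,0}+\|\nabla\phi\|_{s,0}\le C\delta .
\end{equation}
By the hypothesis on the data,
\begin{equation}\label{data}
\|A-E-D^2\phi\|_{s,0}+\|v-1\|_{s,0}\le C\delta^2 .
\end{equation}
Item 5 and \eqref{b} then give
\begin{equation}\label{coefficients}
\|\bar a\|_{s-1,0}+\|\bar w\|_{s-1,0}+\|b\|_{s-1,0}\le C\delta .
\end{equation}
By item 3, the same bounds hold in $C^3(\Bb)$. So for small $\delta$, Proposition \ref{energy} applies to $L$.

\smallskip\noindent{\it Step 3: the main inequality.} We claim that, for small $\delta$ independent of $N$,
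\begin{equation}\label{positive}
I:=\int a^{ij}w_i\,\partial_j\phi^{(2s)}>0\qquad\text{whenever }[\psi]=\delta .
\end{equation}
Let $y=\|L\psi\|$. Proposition \ref{energy} gives $y\ge c\delta$.

The derivative of $w$ with respect to $A$ is $-\kappa a$, where $\kappa=(1-\theta)w/(vJ)$ satisfies $c\le\kappa\le C$. Apply item 5 of Lemma \ref{norms} to $\bar w$, as a function of $(A-E,v-1)$. Using \eqref{commute}, \eqref{data} and $L\psi=a^{ij}\psi_{ij}+b\cdot\nabla\psi$, we obtain
\begin{equation}\label{ws}
\|\Lambda_0^s\bar w+\kappa L\psi\|\le C\delta^2 .
\end{equation}
In particular $\|\nabla w\|_{s-1,1}\le C\|\bar w\|_{s,0}\le Cy$.

By \eqref{commute} and the symmetry of $\Lambda_1$, we have $I=\int\Lambda_1^s(a^{ij}w_i)\,\psi_j$. Item 4 of Lemma \ref{norms}, applied to $\bar a^{ij}w_i$, splits this as
$$
I=\int a^{ij}(\Lambda_1^sw_i)\,\psi_j+\int(\Lambda_1^s\bar a^{ij})\,w_i\psi_j+I_3,
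$$
where $|I_3|\le C\|\bar a\|_{s-1,1}\|\nabla w\|_{s-1,1}[\psi]\le C\delta^2y$.

In the first term, $\Lambda_1^sw_i=\partial_i\Lambda_0^s\bar w$. Integrating by parts and using \eqref{ws},
$$
\int a^{ij}(\Lambda_1^sw_i)\,\psi_j=-\int(\Lambda_0^s\bar w)\,L\psi\ \ge\ cy^2-C\delta^2y .
$$
The second term contains one more derivative of $a$ than \eqref{coefficients} controls. However, $\partial_j\Lambda_1^s\bar a^{ij}=\Lambda_2^sb^i$ by \eqref{intertwine}. Hence
$$
\int(\Lambda_1^s\bar a^{ij})\,w_i\psi_j=-\int(\Lambda_1^s\bar a^{ij})\,w_{ij}\psi-\int(\Lambda_2^sb^i)\,w_i\psi ,
$$
and this is $O(\delta^3)$ by Lemma \ref{pairing}, \eqref{coefficients} and $\|\bar w\|_{C^3}\le C\delta$.

Altogether $I\ge cy^2-C\delta^2y-C\delta^3$. Since $y\ge c\delta$, this is positive for small $\delta$, which proves \eqref{positive}.

\smallskip\noindent{\it Step 4: passage to the limit.} For $\phi$ in the closed ball of radius $\delta$ in $V_N$, let $T(\phi)\in V_N$ be the vector representing the linear form
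$$
\eta\mapsto\int a^{ij}w_i\,\partial_j\eta^{(2s)},\qquad\eta\in V_N,
$$
where $a$ and $w$ are computed from $\phi$. The vector field $T$ is continuous, and by \eqref{positive} it points outward on the boundary sphere. By Brouwer's theorem it has a zero $\phi_N$. For this function,
$$
\int a^{ij}w_i\eta_j=0\qquad\text{for all }\eta\in V_N .
$$

By \eqref{apriori} and item 3 of Lemma \ref{norms}, $\|\phi_N\|_{C^{k+1}(\Bb)}\le C\delta$. A subsequence therefore converges in $C^k(\Bb)$ to a function $\phi$ with $\phi=0$ and $\nabla\phi=0$ on $\partial B$. Since $k\ge4$, the corresponding $Lw$ is continuous, and $\int(Lw)\rho^2\chi=0$ for every polynomial $\chi$. Hence $Lw=0$. This gives the affine minimal function $f$, with $\|f-Q\|_{C^4(\Ob)}\le C\delta$.

Finally, $\nabla f\circ\Phi$ is $C^3$-close to the linear map $E$ on $\Bb$. So, for small $\delta$, $f$ is regular and $\Omega^*$ is convex. Theorem \ref{maximal} shows that $f$ is the unique maximizer in $\Cl(f)=\Cl(f_0)$. By Lemma \ref{graph}, every competitor is the graph of a function in this class.
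\end{proof}

\begin{corollary}
Write a smooth hypersurface with indefinite metric, not assumed to be affine minimal, as a graph over its tangent hyperplane at a point. Let $k\ge4$. For every sufficiently small $r$, the part lying over the ball of radius $r$ about that point has exactly one competitor of largest affine area. This competitor is affine minimal and of class $C^k$ up to the boundary.
\end{corollary}

\begin{proof}
If the hypersurface is the graph of $f_0$ and $E=D^2f_0(0)$, then $r^{-2}f_0(rx)\to Q$ in $C^\infty(\Bb)$ as $r\to0$. Apply Theorem \ref{plateau} with $\Phi=\mathrm{id}$ and undo the rescaling.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Calabi} E.~Calabi. Hypersurfaces with maximal affinely invariant area. {\em American Journal of Mathematics}, 104:91--126, 1982.

\bibitem{Chern} S.-S.~Chern. Affine minimal hypersurfaces. In {\em Minimal Submanifolds and Geodesics}, pages 17--30. North-Holland, 1979.

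\bibitem{CAL} M.~Craizer, H.~Anciaux, and T.~Lewiner. Discrete affine minimal surfaces with indefinite metric. {\em Differential Geometry and its Applications}, 28:158--169, 2010. arXiv:0803.1506.

\bibitem{DX} C.~F. Dunkl and Y.~Xu. {\em Orthogonal Polynomials of Several Variables}. Cambridge University Press, second edition, 2014.

\bibitem{HL} R.~Harvey and H.~B. Lawson. Calibrated geometries. {\em Acta Mathematica}, 148:47--157, 1982.

\bibitem{Hormander} L.~H\"ormander. On the theory of general partial differential operators. {\em Acta Mathematica}, 94:161--248, 1955.

\bibitem{KP} F.~K\"aferb\"ock and H.~Pottmann. Smooth surfaces from bilinear patches: discrete affine minimal surfaces. {\em Computer Aided Geometric Design}, 30:476--489, 2013.

\bibitem{Krauter} P.~Krauter. Maximum properties of affine minimal hypersurfaces. As cited in Y.~Sun, C.~Xing, and R.~Xu, arXiv:2601.10125.

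\bibitem{Lutwak} E.~Lutwak. Extended affine surface area. {\em Advances in Mathematics}, 85:39--68, 1991.

\bibitem{Milan} F.~Mil\'an. The indefinite affine Cauchy problem. Available at {\tt www.ugr.es/local/milan/NLA20.pdf}.

\bibitem{TW} N.~S. Trudinger and X.-J. Wang. The affine Plateau problem. {\em Journal of the American Mathematical Society}, 18:253--289, 2005.

\bibitem{VV} L.~Verstraelen and L.~Vrancken. Affine variation formulas and affine minimal surfaces. {\em Michigan Mathematical Journal}, 36:77--93, 1989.

\bibitem{Warren} M.~Warren. Calibrations associated to Monge--Amp\`ere equations. {\em Transactions of the American Mathematical Society}, 362:3947--3962, 2010.

\end{thebibliography}

\end{document}
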